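\documentclass[12pt]{article}

\usepackage{amssymb}

\title{\vspace{-1cm}A note on hypertrees and list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  Loh proved that an $r$-uniform hypergraph with chromatic number
  greater than $t$ contains every $r$-uniform hypertree with $t$
  edges.  We show that it is enough for the list chromatic number, or
  even the online list chromatic number, to exceed $t$.  This is tight
  for all $r$ and $t$.  We then consider hypergraphs whose edges are
  split into $q$ classes, none of which contains the given hypertree.
  Earlier bounds on their chromatic number were either exponential in
  $q$ or grew with $r$.  We prove that their online list chromatic
  number is at most $72qt^{11}$, and that their fractional chromatic
  number is at most $4q(t-1)$ when $t \geq 2$.  Both bounds are
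  independent of $r$, and the second is tight up to the factor 4.
\end{abstract}

\section{Introduction}

We write \emph{$r$-graph}\/ for a finite $r$-uniform hypergraph, where
$r \geq 2$.  A set of vertices is \emph{independent}\/ if it contains
no edge, and the \emph{chromatic number $\chi$} is the least number of
independent sets that cover the vertices.  An \emph{$r$-tree}\/ is an
$r$-graph without isolated vertices whose edges can be ordered so that
each one after the first has exactly one vertex in the union of its
predecessors.  Let $T$ be an $r$-tree with $t$ edges.  Bohman, Frieze,
and Mubayi \cite{BFM} showed that $T$-free $r$-graphs have $\chi \leq
2(r-1)(t-1)+1$.  Loh \cite{Loh} improved this to $\chi \leq t$, and
Gy\'arf\'as and Lehel \cite{GL} obtained the same bound from the
greedy algorithm.  The complete $r$-graph on $(r-1)t$ vertices shows
that it cannot be lowered.

For graphs, the bound comes from degeneracy, which gives more: it
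applies to list coloring, and it behaves well under unions.  The
proofs in \cite{Loh} and \cite{GL} give neither extension, because
they need the same colors to be available at all vertices and treat
one hypergraph at a time.  Degeneracy can still be used for
$r$-graphs, in the spirit of \cite{BFM}, but at a price.  If $H$ is
$T$-free, a maximal partial embedding of $T$ exhibits a vertex $u$ and
a set of at most $(r-1)(t-1)$ other vertices that meets every edge
through $u$.  Join $u$ to this set, delete $u$ from $H$, and repeat.
The result is an $(r-1)(t-1)$-degenerate graph with an edge inside
every edge of $H$.  So the list chromatic number $\chi_\ell(H)$ is at
most $(r-1)(t-1)+1$, and we know of no better bound in the literature.

We remove the dependence on $r$, even for the online version of list
coloring introduced by Schauz \cite{S} and Zhu \cite{Z}.  This is a
game between two players.  In round $j$, Lister offers a nonempty set
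$M_j$ of uncolored vertices, and Painter gives color $j$ to an
independent set $W_j \subset M_j$.  The other vertices of $M_j$ are
\emph{rejected}.  The \emph{online list chromatic number $\chi_P$} is
the least $k$ such that Painter can color all vertices without
rejecting any vertex $k$ times.  Given lists of colors, Lister can go
through the colors in turn and offer the uncolored vertices whose
lists contain the current one.  Hence $\chi \leq \chi_\ell \leq
\chi_P$.  Since $\chi_\ell$ is not bounded by any function of $\chi$,
the following tight result is stronger than Loh's theorem.

\begin{theorem}
  \label{thm:main}
  If an $r$-graph $H$ has $\chi_P(H) > t$, and in particular if
  $\chi_\ell(H) > t$, then $H$ contains every $r$-tree with $t$ edges.
\end{theorem}

We turn to unions.  Let $T_1, \ldots, T_q$ be $r$-trees with $t_1,
\ldots, t_q$ edges, and put $D = \sum_i (t_i - 1)$.  Call $H$
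\emph{$(T_1, \ldots, T_q)$-free}\/ if its edges can be split into
classes $H_1, \ldots, H_q$ with each $H_i$ being $T_i$-free.
Gy\'arf\'as, Riasanovsky, and Sherman-Bennett \cite{GRS} studied the
chromatic number of such hypergraphs when all $T_i$ are equal, under
the name \emph{chromatic Ramsey number}.  They found bounds linear in
$q$ and independent of $r$ for stars and matchings.  For a general
$r$-tree they obtained $\chi \leq t^q$, by applying Loh's theorem to
each class.  The degenerate graphs constructed above give $\chi_P \leq
2(r-1)D+1$.  Thus one bound is exponential in $q$, and the other
depends on $r$.  The next two theorems have neither defect.  Recall
that the \emph{fractional chromatic number $\chi_f$} is the least $x$
for which some random independent set contains each vertex with
probability at least $1/x$.

\begin{theorem}
  \label{thm:frac}
  If $D \geq 1$, then every $(T_1, \ldots, T_q)$-free $r$-graph on $n$
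  vertices has $\chi_f \leq 4D$ and $\chi \leq 2D(1 + \log_2 n)$.
\end{theorem}

\begin{theorem}
  \label{thm:union}
  Every $(T_1, \ldots, T_q)$-free $r$-graph has $\chi_P \leq 72 \sum_i
  t_i^{11}$.
\end{theorem}

The first bound of Theorem \ref{thm:frac} is tight up to the factor 4.
Indeed, for odd $D$ the graph $K_{D+1}$ splits into $D$ perfect
matchings, and a union of $t_i - 1$ of them has no star with $t_i$
edges.  In Theorem \ref{thm:union}, linear growth in $q$ is necessary
for every $r$, but we do not expect the exponent 11 to be correct.
Both points are discussed in Section 3.

\section{Proofs}

For Theorem \ref{thm:main}, Painter colors greedily and gives priority
to the vertices that have been rejected most often.  It is easiest to
see why this works when $T$ is a path.  Suppose that a vertex is
rejected for the $t$-th time.  The edge responsible has all of its
other vertices colored in that round, and each of them had already
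been rejected at least $t-1$ times.  Move to one of them, consider its
last rejection, and continue.  The rounds strictly decrease, so the
$t$ edges that we meet form a path.

For a general tree, two branches may ask for the same round, and their
edges may then overlap.  We will skip the rounds that have already
been used.  This is affordable because rounds decrease as we move away
from the root, so along any one path no round is skipped twice.  The
following lemma makes this precise.  It extends the embedding argument
of Gy\'arf\'as and Lehel \cite{GL}, which corresponds to the case
where $R(v)$ consists of all colors below that of $v$.  Intervals such
as $[1,j)$ are intervals of integers.

\begin{lemma}
  \label{lem:embed}
  Let $W_1, W_2, \ldots$ be disjoint sets of vertices in an $r$-graph
  $H$.  Put $c(v) = j$ if $v \in W_j$, and $c(v) = \infty$ if $v$ is in
  none of them.  Suppose that each vertex $v$ has a finite set $R(v)
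  \subset [1, c(v))$, and that for each $j \in R(v)$ there is an edge
  $e \ni v$ with
  \begin{equation}
    \label{eq:block}
    e - v \subset W_j
    \quad \mbox{and} \quad
    |R(w)| \geq |R(v) \cap [1,j)| \ \mbox{ for all } w \in e - v.
  \end{equation}
  If $|R(u)| \geq t$ for some $u$, then $H$ contains every $r$-tree
  with $t$ edges.
\end{lemma}

\noindent \textbf{Proof.}\, Order the edges of the tree as in the
definition, and map a vertex of the first edge to $u$.  We embed the
edges one at a time, keeping a set $S$ with one index for each
embedded edge.  Every embedded vertex other than $u$ will lie in
$\bigcup_{j \in S} W_j$, and every embedded vertex $v$ will satisfy
$c(v) \leq c(u)$ and
\begin{equation}
  \label{eq:inv}
  |R(v)| + |S \cap [c(v), \infty)| \geq t.
\end{equation}
All of this holds at the start, with $S = \emptyset$.

Suppose that $|S| < t$ and that the next edge must be attached at $v$.
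By (\ref{eq:inv}) we have $|R(v)| > |S \cap [1, c(v))|$, so $R(v)
\setminus S$ is nonempty.  Let $j$ be its largest element, let $e$ be
an edge satisfying (\ref{eq:block}), and put $S' = S \cup \{j\}$.
Since $j \notin S$ and $j < c(v) \leq c(u)$, the set $e - v \subset
W_j$ avoids all embedded vertices.  So $e$ can serve as the next edge.
By the choice of $j$, all of $R(v) \cap [j, c(v))$ lies in $S'$.
Hence each $w \in e - v$ has
\[
|R(w)| \ \geq \ |R(v)| - |S' \cap [j, c(v))| \ \geq \ t - |S' \cap [j, \infty)|.
\]
As $c(w) = j$, this is (\ref{eq:inv}) for $w$ and $S'$.  Enlarging $S$
preserves (\ref{eq:inv}) for the older vertices.  \hfill $\Box$

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:main}.}\, Let $H$ be
$T$-free, where $T$ is an $r$-tree with $t$ edges.  In round $j$,
Painter scans $M_j$ in non-increasing order of the number of previous
rejections.  She accepts a vertex into $W_j$ unless it would complete
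an edge with vertices already accepted in this round.  Stop the game
after any round, and let $R(v)$ be the set of rounds in which $v$ was
rejected.  If $j \in R(v)$, the edge that caused this rejection
satisfies (\ref{eq:block}), because its other vertices were scanned
before $v$.  By Lemma \ref{lem:embed}, no vertex is ever rejected $t$
times.  Each round colors or rejects some vertex, so eventually all
vertices are colored.  \hfill $\Box$

\vspace{3mm}

With several classes of edges, each class asks for its own order of
priority.  The lemma does not require the sets $W_j$ to be
independent, so we may choose them at random and let each class
discard vertices according to its own order.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:frac}.}\, Let $k = 2D$.
Take any map $c$ from the vertices to $\{1, \ldots, k, \infty\}$, and
put $W_j = c^{-1}(j)$ for $j \leq k$.  For each $i$ we define sets
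$R_i(v)$ by recursion on $j = 1, \ldots, k$.  For $j \leq c(v)$, say
that $v$ is \emph{$i$-blocked at $j$} if some edge $e \ni v$ of $H_i$
satisfies (\ref{eq:block}) with $R_i$ in place of $R$.  Put $j$ into
$R_i(v)$ if $j < c(v)$ and $v$ is $i$-blocked at $j$.  This is well
defined, since $R_i(w) \subset [1,j)$ for $w \in W_j$.  Lemma
\ref{lem:embed} gives $|R_i(v)| \leq t_i - 1$ for all $v$.

Call a vertex $v$ with $c(v) \leq k$ \emph{bad}\/ if it is $i$-blocked
at $c(v)$ for some $i$.  If an edge of $H_i$ lies in $W_j$, then any
of its vertices that minimizes $|R_i|$ is bad.  So the set $I_j$
obtained by removing the bad vertices from $W_j$ is independent.

Now choose the values $c(v)$ independently and uniformly from $\{1,
\ldots, k\}$.  Fix $v$, and condition on all other values.  Let $J$ be
the set $\bigcup_i R_i(v)$ that would result from taking $c(v) =
\infty$, so that $|J| \leq D$.  Changing $c(v)$ from $\infty$ to $j$
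does not alter $W_1, \ldots, W_{j-1}$ or $W_j \setminus \{v\}$, and
hence does not alter any of the sets $R_i(w) \cap [1,j)$.  Therefore
$v$ is bad exactly when $c(v) \in J$, which has probability at most
$D/k = 1/2$.

For a uniformly random $j$, the set $I_j$ thus contains each vertex
with probability at least $1/(2k)$, and so $\chi_f \leq 4D$.  Also,
for some $c$ the sets $I_1, \ldots, I_k$ cover at least half of the
vertices.  Repeating on the remainder, at most $1 + \log_2 n$ times in
all, gives the bound on $\chi$.  \hfill $\Box$

\vspace{3mm}

To color every vertex without losing a logarithm, Painter must serve
all classes with a single order.  She will do so by building an
auxiliary graph of \emph{links}\/ during the game, and never giving
linked vertices the same color.  Paths again show the idea.  Let each
vertex remember, for each class, a path that ends at it, and let it be
linked to the other uncolored vertices of that path.  Only edges
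containing no link are a danger.  In such an edge $e$, let $v$ be a
vertex with the longest remembered path in the class of $e$.  Painter
will keep $e - v$ from being accepted in full.  Whichever vertex of $e
- v$ she has to reject then gains a longer path, namely the path of
$v$ followed by $e$.  So the order of scanning no longer matters for
these rejections, and she is free to choose it to control the
rejections caused by links.

For general trees, several remembered subtrees must be joined
disjointly.  Each vertex will therefore remember many copies, spread
out well enough that random choices are unlikely to meet.  Two of the
tools are borrowed.  The cycle-cancelling in step 1 below is that of
Nadara and Smulewicz \cite{NS}, and the copies are kept spread out by
the usual greedy form of Maurey's sampling argument.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:union}.}\, We first
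prepare each tree $T_i$.  The following notation depends on $i$, which
we suppress.  Put
\[
t = t_i, \qquad m = \min\{r,t\} - 1, \qquad N = 36t^8, \qquad
\eta = \frac{t}{\sqrt{N}} = \frac{1}{6t^3}.
\]
Root $T_i$ at a vertex of degree 1.  The \emph{top}\/ of an edge $f$
is its vertex nearest to the root, and the \emph{children}\/ of $f$
are the edges whose tops are other vertices of $f$.  The children of
$f$ have at most $m$ distinct tops.  The \emph{branch}\/ of $f$
consists of $f$ and all its descendants, and is rooted at the top of
$f$.  Number the edges $f_1, \ldots, f_t$ so that children precede
their parents, and let $B_j$ be the branch of $f_j$.  Then $B_t =
T_i$.

Painter maintains a multigraph of links on the uncolored vertices,
which starts with no links.  Each link carries two \emph{chips}, and
each chip is held by one of the two ends of its link.  For each vertex
$u$ and each $i$, she also records a sequence of copies of branches in
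$H_i$, all rooted at $u$.  The first \emph{batch}\/ of $N$ records are
copies of $B_1$, the next $N$ are copies of $B_2$, and so on.  The
\emph{$i$-level}\/ of $u$ is the number of its complete batches.

Each record $C$ comes with a set $\lambda(C)$ of \emph{labels}.  A
label is either a non-root vertex of $C$, or a round no later than the
one in which $C$ was recorded.  Let $\mathbf{1}_C$ be the indicator
vector of $\lambda(C)$, and let $\|\cdot\|$ be the Euclidean norm.
Painter preserves three properties, in which $b$ is the number of
edges of the branch concerned.
\begin{description}
\item[(i)] $|\lambda(C)| \leq tb$, and every non-root vertex of $C$ is
  either a label of $C$ or was colored in a round that is a label of
  $C$.
\item[(ii)] While the root of $C$ is uncolored, it is linked to every
  uncolored vertex in $\lambda(C)$.
\item[(iii)] The average of $\mathbf{1}_C$ over a complete batch has
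  norm at most $2b\eta$.
\end{description}
When Lister offers a set $M$, she answers as follows.  In steps 1--3,
links and levels are those present at the start of the round.
\begin{enumerate}
\item Direct a link from $u$ to $v$ if $u$ holds both of its chips.
  While there is a directed cycle, pass one chip forward along each of
  its links.  This reduces the number of directed links, and does not
  change the number of chips held by any vertex.  When no directed
  cycle remains, order the vertices so that the later end of every
  link holds at least one of its chips.

\item Call an edge $e$ of $H_i$ \emph{open}\/ if $e \subset M$ and no
  two of its vertices are linked.  For each such edge, let $F(e)$
  consist of $m$ of its vertices of highest $i$-level.  The set $K(e)
  = e \setminus F(e)$ is nonempty.

\item Scan $M$ in the order from step 1.  Reject $u$ if (a) it is
  linked to an accepted vertex.  Failing that, reject $u$ if (b) there
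  is an open edge $e$ with $u \in K(e)$ for which all other vertices
  of $K(e)$ have been accepted.  Otherwise accept $u$.

\item Color the accepted vertices, and delete the links at them along
  with their chips.  For each $u$ rejected by rule (b), take one edge
  $e \in H_i$ responsible, and add one record $C$ to the $i$-th
  sequence of $u$, as described below.  Add a link from $u$ to each
  uncolored vertex in $\lambda(C)$, and give both chips to $u$.
\end{enumerate}
The accepted set is independent.  Indeed, an edge $e$ inside it would
be open by rule (a), and then the last vertex of $K(e)$ would have
been rejected by rule (b).  Also, step 4 preserves (ii).

We now construct the record in step 4.  Let $u$ have $i$-level $\ell <
t$, and let $B_{\ell+1}$ have $b$ edges.  Map $f_{\ell+1}$ onto $e$,
sending its top to $u$ and the tops of its children into $F(e)$.  At
the start of the round, every vertex of $F(e)$ had $i$-level at least
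$\ell$, and so had complete batches for $B_1, \ldots, B_\ell$.  For
each child $g$ of $f_{\ell+1}$, take the batch for the branch of $g$
at the image of the top of $g$.  Choose a record $C_g$ from it
uniformly at random, independently for different $g$, and let $x_g$ be
the expectation of $\mathbf{1}_{C_g}$.  By (iii),
\begin{equation}
  \label{eq:norm}
  \sum_g \|x_g\| \leq 2(b-1)\eta.
\end{equation}
Each $C_g$ meets $e$ only in its root.  This is because, by (i) and
(ii), each of its other vertices was either colored or linked to that
root at the start of the round, while $e$ is open.  Say that two of
the $C_g$ \emph{clash}\/ if they share a non-root vertex.  If there is
no clash, then $e$ and the $C_g$ together form a copy $C$ of
$B_{\ell+1}$ rooted at $u$.  We let $\lambda(C)$ consist of $F(e)$,
the current round, and the labels of all the $C_g$.  Then (i) holds,
since $m + 1 \leq t$ and the vertices of $K(e) - u$ are colored in the
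current round.

To bound the probability $p$ of a clash, let $\lambda^*(C_g)$ consist
of $\lambda(C_g)$ together with the rounds in which any of the
vertices in $\lambda(C_g)$ were colored.  Suppose that $C_g$ and $C_h$
share a non-root vertex $z$.  If $z$ is a label of both, then
$\lambda(C_g)$ meets $\lambda^*(C_h)$.  Otherwise, say $z \notin
\lambda(C_g)$.  By (i), $z$ was colored in a round that belongs to
$\lambda(C_g)$, and this round also belongs to $\lambda^*(C_h)$.  So a
clash implies that for some $g$, the set $\lambda(C_g)$ meets $A_g =
\bigcup_{h \neq g} \lambda^*(C_h)$.  The set $A_g$ is independent of
$C_g$ and has size at most $2t(b-1) \leq 2t^2$.  By the
Cauchy--Schwarz inequality, the sum of the coordinates of $x_g$ over
$A_g$ is at most $\sqrt{2}\, t \|x_g\|$.  With (\ref{eq:norm}), this
gives
\[
p \ \leq \ \sqrt{2}\, t \sum_g \|x_g\| \ \leq \ 2\sqrt{2}\, t^2 \eta
\ < \ \frac{1}{2t}.
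\]

It remains to choose an outcome that preserves (iii).  Suppose that
the current batch of $u$ already has $a$ records, and let $s_a$ be the
sum of their indicator vectors.  The current round is not a label of
any of them.  Neither is any vertex of $F(e)$, by (ii) and because $e$
is open.  Hence $\langle s_a, \mathbf{1}_C \rangle \leq \sum_g \langle
s_a, \mathbf{1}_{C_g} \rangle$.  The right side is nonnegative, and by
(\ref{eq:norm}) its expectation is at most $2(b-1)\eta \|s_a\|$.  Put
$\delta = (2b-1)\eta$.  Since $b \leq t$ and $p < 1/(2t)$, we have
$2(b-1)\eta/(1-p) \leq \delta$.  So some outcome has no clash and
satisfies $\langle s_a, \mathbf{1}_C \rangle \leq \delta \|s_a\|$.
Painter records this one.  Then
\[
\|s_{a+1}\|^2 \ \leq \ \|s_a\|^2 + 2\delta\|s_a\| + t^2
\ \leq \ (\|s_a\| + \delta)^2 + t^2,
\]
and induction from $s_0 = 0$ gives $\|s_a\| \leq a\delta + t\sqrt{a}$
for all $a \leq N$.  In particular, $\|s_N/N\| \leq \delta + \eta =
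2b\eta$, which is (iii).

Finally, we count the rejections of a vertex $u$.  As $H_i$ is
$T_i$-free, no copy of $B_t$ is ever recorded.  So the $i$-level of
$u$ stays below $t$, and at most $(t-1)N$ of its rejections by rule
(b) produce a record in $H_i$.  Each of these gives $u$ at most $2t^2$
chips, and the number of chips held by $u$ never increases in any
other way.  Each rejection by rule (a) costs $u$ at least one chip,
because $u$ is the later end of a link that is then deleted.
Therefore $u$ is rejected at most
\[
\sum_i 36 t_i^8 (t_i - 1)(1 + 2t_i^2) \ < \ 72 \sum_i t_i^{11}
\]
times, as required.  \hfill $\Box$

\section{Concluding remarks}

\begin{itemize}
\item The natural common strengthening of our three theorems is that
  every $(T_1, \ldots, T_q)$-free $r$-graph has $\chi_P \leq D+1$.
  For $q = 1$ this is Theorem \ref{thm:main}.  For $r = 2$ it follows
  from the recently proved Erd\H{o}s--S\'os conjecture (see \cite{RS,
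  W}), which says that a $T_i$-free graph has average degree at most
  $t_i - 1$.  We have not been able to prove or disprove it in
  general, nor to show that $\chi \leq CD$ for an absolute constant
  $C$.  Theorem \ref{thm:frac} shows that no counterexample to the
  latter can come from the fractional chromatic number.  Theorem
  \ref{thm:union} has the right dependence on $q$ and $r$, but the
  earlier bounds on $\chi$ remain better when $q$ or $r$ is small.

\item For every $r$, the chromatic number can be as large as $D$.  We
  construct an $r$-graph $G_d$ with $\chi \geq d$ whose edges split
  into $d$ classes, so that no two edges of the same class share
  exactly one vertex.  Let $G_1$ be a single vertex.  For $d \geq 2$,
  split the graph $K_d$ into $d$ matchings.  For each pair $uv$ in the
  $i$-th matching, take $r-2$ new copies of $G_{d-1}$, and use for
  them the $d-1$ classes other than $i$.  Put into class $i$ every
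  $r$-set formed by $u$, $v$, and one vertex from each of these
  copies.  The condition on the classes is preserved.  In a proper
  coloring with $d-1$ colors, some pair $uv$ would be monochromatic
  and every copy of $G_{d-1}$ would use all the colors, which would
  produce a monochromatic edge.  So $\chi(G_d) \geq d$.

  Now take $d = D$, and merge the classes into groups of sizes $t_i -
  1$.  The $i$-th group contains no star with $t_i$ edges.  This comes
  within 1 of the upper bound for stars in \cite{GRS}.

\item Loh \cite{Loh} deduced from his theorem that the Ramsey number
  $R(T, K_k^{(r)})$ is at most $(k-1)t+1$.  Theorem \ref{thm:frac}
  gives a multicolor version that is still independent of $r$:
  \[
  R(T_1, \ldots, T_q, K_k^{(r)}) \leq 4D(k-1) + 1.
  \]
  Indeed, on this many vertices, if the first $q$ colors avoid their
  trees, then their union has an independent set of size $k$.

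  Loh's bound is exact when $r-1$ divides $k-1$.  Budden and Penland
  \cite{BP} asked whether all $r$-trees are \emph{$k$-good}, meaning
  that $R(T, K_k^{(r)})$ always equals the lower bound obtained from
  disjoint cliques.  For $r = 4$, $t = 2$, and $k = 5$, that lower
  bound is 8.  The answer is negative.  Consider the 14 affine planes
  in $\mathbb{F}_2^3$.  Any two of them share 0 or 2 points, so they
  contain no 4-tree with two edges.  Any three points lie in a plane,
  whose complement is also a plane, so every set of five points
  contains a plane.  Hence this Ramsey number is 9.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BFM} T. Bohman, A. Frieze, and D. Mubayi, Coloring $H$-free
  hypergraphs, \emph{Random Structures and Algorithms} \textbf{36}
  (2010), 11--25.

\bibitem{BP} M. Budden and A. Penland, Trees and $n$-good hypergraphs,
  \emph{Australasian Journal of Combinatorics} \textbf{72} (2018),
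  329--349.

\bibitem{GL} A. Gy\'arf\'as and J. Lehel, Trees in greedy colorings of
  hypergraphs, \emph{Discrete Mathematics} \textbf{311} (2011),
  208--209.

\bibitem{GRS} A. Gy\'arf\'as, A. W. N. Riasanovsky, and M. U.
  Sherman-Bennett, Chromatic Ramsey number of acyclic hypergraphs,
  arXiv:1509.00551.

\bibitem{Loh} P.-S. Loh, A note on embedding hypertrees,
  \emph{Electronic Journal of Combinatorics} \textbf{16} (2009), N18.

\bibitem{NS} W. Nadara and M. Smulewicz, Decreasing the maximum
  average degree by deleting an independent set or a $d$-degenerate
  subgraph, arXiv:1909.10701.

\bibitem{RS} O. Riordan and A. Scott, A short proof of the
  Erd\H{o}s--S\'os conjecture, arXiv:2609.15893.

\bibitem{S} U. Schauz, Mr.\ Paint and Mrs.\ Correct, \emph{Electronic
  Journal of Combinatorics} \textbf{16} (2009), R77.

\bibitem{W} D. R. Wood, The Erd\H{o}s--S\'os theorem,
  arXiv:2609.17877.

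\bibitem{Z} X. Zhu, On-line list colouring of graphs, \emph{Electronic
  Journal of Combinatorics} \textbf{16} (2009), R127.

\end{thebibliography}

\end{document}
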